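\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\Lot}{\mathcal L}
\newcommand{\one}{\bm 1}
\newcommand{\zero}{\bm 0}
\newcommand{\dU}{d_{\mathrm U}}
\newcommand{\dD}{d_{\mathrm D}}
\newcommand{\below}{\trianglelefteq}

\begin{document}

\title{On the stability of utilitarian aggregation\\ without expected utility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
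We prove that Harsanyi's utilitarian conclusion is stable even when nobody is assumed to maximize expected utility. Suppose that individual prospects can be varied independently, and that a social evaluation respects the Pareto principle and stochastic dominance up to an error $\epsilon$. Then it lies within $C\sqrt{\epsilon}$ of a weighted sum of individual utilities. The constant $C$ is universal, the population may be finite or infinite, and the square root cannot be improved. If the evaluation is at distance $d\geq C\sqrt\epsilon$ from dictatorship, the error falls to $C\epsilon/d$, which is again the best possible order. In that case approximate expected utility is a consequence of the axioms, for society and, on average, for the individuals.
\end{abstract}

\section{Introduction}

\citet{harsanyi1955} derived the utilitarian formula
\begin{align}\label{eq:harsanyi}
u_0(x)=\sum_{i=1}^N a_iu_i(x)
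\end{align}
from two premises. The first is that a decision maker (DM), with utility $u_0$, respects the unanimous preferences of $N$ individuals. The second is that the DM and all the individuals maximize expected utility. \citet{nascimento2025} showed that the first premise may be relaxed: if violations of the Pareto principle are at most $\epsilon$, then (\ref{eq:harsanyi}) holds up to an additive constant and an error of $\epsilon/2$.

That result keeps the second premise exact, although it is the more contested of the two. Individuals violate expected utility \citep{allais1953}, and it is disputed whether society should obey it \citep{diamond1967}. It is also the premise that makes the problem linear, so that a duality argument can be applied to the utility functions. To know whether the case for utilitarianism is robust, one needs to know what remains when this premise is removed.

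This paper removes it. The individuals may have any attitude toward risk that respects first-order stochastic dominance. The DM is asked to satisfy the Pareto principle up to $\epsilon$, and to respect dominance up to $\epsilon$: a lottery that gives a socially better outcome in every state should not be ranked much lower. Utilities, and hence $\epsilon$, are measured in probability equivalents. We require that individual prospects can be varied independently and that the DM's evaluation of riskless allocations be continuous. Our main result is that there are nonnegative weights, summing to one, such that
\begin{align}\label{eq:intro-main}
\Big\lvert u_0(x)-\sum_{i=1}^N a_iu_i(x)\Big\rvert\leq C\sqrt\epsilon\quad\text{for all }x.
\end{align}
The constant $C$ depends neither on the preferences nor on $N$, and the result holds for infinite populations as well. An example with two individuals and rank-dependent utility shows that the square root is necessary.

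We also locate the source of the square root. Let $\dU$ be the distance from $u_0$ to the utilitarian rules, and $\dD$ its distance to the dictatorships. We prove that
\begin{align}\label{eq:intro-product}
\dU\cdot \dD\leq C\epsilon,
\end{align}
and that this is sharp, up to the constant, at every scale of $\dD$ above $\sqrt\epsilon$. Thus the error is linear in $\epsilon$ unless the DM is nearly dictatorial. For such a DM the axioms also imply the premise that was removed: $u_0$ is close to an expected utility function, and so are the $u_i$ on average. Finally, when only the DM is allowed to depart from expected utility, the error is at most $46\epsilon$ on a much larger class of domains.

That Pareto and dominance can replace expected utility is known when the axioms hold exactly. \citet{fleurbaey2009} dispenses with expected utility for society. \citet{blackorby2004}, \citet{mongin2015} and \citet{zuber2016} dispense with it for the individuals too, and \citet{mccarthy2020} study a related question with variable populations. We take the pairing of the two axioms from this literature. The results that drop expected utility for everyone typically rest on the theory of additive separability \citep{gorman1968}, and they give no error bounds. On the quantitative side, \citet{chambers2025} show that a single agent who almost satisfies the independence axiom is near an expected utility maximizer, with bounds that grow with the number of prizes. We use the same normalization of utility as they do, but assume no form of independence. The closest analogue of (\ref{eq:intro-main}) may be the quantitative Arrow theorem of \citet{mossel2012}, whose bounds are also uniform in the number of individuals. To our knowledge, there was no earlier stability theorem for utilitarian aggregation without expected utility.

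Section \ref{sec:framework} describes the setting and the axioms. Section \ref{sec:results} states the theorems and explains the ideas behind them, and Section \ref{sec:conclusion} discusses their limits. The proofs are in Appendix \ref{sec:proofs}.

\section{Framework}\label{sec:framework}

The population is a nonempty set $I$, finite or infinite, and the index $0\notin I$ refers to the DM. An \emph{allocation} is an element $z$ of $Z=[0,1]^I$, where $z_i$ is the outcome of individual $i$. We write $\one_S$ for the indicator of a group $S\subseteq I$, and $\one$ and $\zero$ for the best and worst allocations. The allocation $z\one_S$ agrees with $z$ on $S$ and is zero elsewhere.

A \emph{lottery} is a probability measure on $Z$ with finite support, and $\Lot$ is the set of lotteries. The $i$th marginal of $P\in\Lot$ is $P_i$, and $\delta_z$ is the lottery that gives $z$ for sure. All random allocations below take finitely many values. The lotteries
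\[
B(q)=q\delta_{\one}+(1-q)\delta_{\zero},\qquad 0\leq q\leq 1,
\]
serve as a measuring rod. The set $X$ of alternatives is any set that contains $\Lot$. The utilities of the DM and of the individuals are $u_0$ and $\U=(u_i)_{i\in I}$, all of them functions from $X$ to $[0,1]$. We put
\[
u(x)=(u_i(x))_{i\in I}\in Z\qquad\text{and}\qquad v(z)=u_0(\delta_z).
\]

\begin{definition}\label{def:setting}
The triple $(X,u_0,\U)$ is a setting with independent prospects when the following conditions hold.
\begin{itemize}
\item[(a)] For $i\in I$ and $P,Q\in\Lot$, we have $u_i(P)\geq u_i(Q)$ whenever $P_i$ weakly dominates $Q_i$ in the first-order stochastic sense. Also, $u_i(\delta_z)=z_i$ for all $z\in Z$.
\item[(b)] $u_j(B(q))=q$ for all $q\in[0,1]$ and all $j\in I\cup\{0\}$.
\item[(c)] The function $v$ is continuous with respect to the supremum norm on $Z$.
\end{itemize}
\end{definition}

Condition (b) fixes the scale. If every alternative $x$ is indifferent for $j$ to some $B(q)$, and a larger $q$ is strictly better, then $u_j(x)$ is that number $q$. For an expected utility maximizer this is the von Neumann--Morgenstern (vN-M) utility normalized between $0$ and $1$. The identity $u_i(\delta_z)=z_i$ labels each outcome by its own probability equivalent. The substance of (a) is that individuals care monotonically about their own outcomes, and that these outcomes range over a product of intervals. This is a form of the Independent Prospects condition discussed by \citet{weymark1991}.

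\begin{example}[Risk]
Each individual receives an amount of money in a compact interval and has a continuous, strictly increasing utility for sure amounts. Relabel the amounts by their probability equivalents, and let $X=\Lot$. Individuals may be expected utility maximizers, may weight probabilities as in \citet{quiggin1982} and \citet{yaari1987}, or may follow any other monotone model. They need not follow the same one.\hfill$\blacksquare$
\end{example}

\begin{example}[Uncertainty]
Let $X$ be the set of acts from a state space to $\Lot$, with lotteries identified with constant acts. Definition \ref{def:setting} restricts only the constant acts. The individuals may therefore differ in their beliefs and in their attitudes toward ambiguity, as long as each act has a probability equivalent.\hfill$\blacksquare$
\end{example}

We use two axioms. The first is that of \citet{nascimento2025}.

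\begin{definition}[$\epsilon$-Semistrong Pareto]
For all $x,y\in X$, if $u_i(x)\geq u_i(y)$ for every $i\in I$, then $u_0(x)\geq u_0(y)-\epsilon$.
\end{definition}

\begin{definition}[$\epsilon$-Dominance]
If $P,Q\in\Lot$ are the laws of random allocations $\xi$ and $\zeta$ with $v(\xi)\geq v(\zeta)$ in every state, then $u_0(P)\geq u_0(Q)-\epsilon$.
\end{definition}

In both axioms, a violation must be correctable by a change of $\epsilon$ in the probability of the best allocation on the measuring rod. A DM who maximizes expected utility satisfies $0$-Dominance. So does a DM who applies any monotone criterion to the distribution of $v$.

To cover every population at once, we let the set $\A$ of \emph{weights} consist of the finitely additive probability measures on the subsets of $I$, and write $a\cdot z=\int z\,da$. For finite $I$ this is the sum $\sum_i a_iz_i$, with $a_i\geq 0$ and $\sum_i a_i=1$. The weights $a$ are \emph{dictatorial} if they take only the values $0$ and $1$. For finite $I$ this means that one individual has all the weight. For infinite $I$ it also includes the invisible dictators of \citet{kirman1972}.

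\begin{definition}
The distances from $u_0$ to utilitarianism and to dictatorship are
\[
\dU=\inf_{a\in\A}\,\sup_{x\in X}\abs{u_0(x)-a\cdot u(x)},\qquad
\dD=\inf_{\substack{a\in\A\\ a\text{ dictatorial}}}\sup_{x\in X}\abs{u_0(x)-a\cdot u(x)}.
\]
\end{definition}

Clearly $\dU\leq\dD\leq1$. The set $\A$ is weak$^*$ compact, so the first infimum is attained. The next proposition records the easy direction, from the representation to the axioms.

\begin{proposition}\label{prop:necessity}
Let $a\in\A$ and $\eta\geq0$. If $\abs{u_0(x)-a\cdot u(x)}\leq\eta$ on $X$, then $2\eta$-Semistrong Pareto holds. If $\abs{u_0(P)-\E_P[a\cdot z]}\leq\eta$ on $\Lot$, then $4\eta$-Dominance holds.
\end{proposition}

\begin{remark}\label{rem:needed}
Neither axiom suffices alone. With two individuals, the rule $\min_iu_i(P)$ satisfies the Pareto axiom exactly, the rule $\E_P[\min_iz_i]$ satisfies dominance exactly, and both have $\dU\geq\frac12$. Some independence of prospects is needed as well. If two individuals always receive the same outcome but differ in their attitudes toward risk, then $\min_iu_i(P)$ satisfies both axioms exactly and need not be utilitarian.\hfill$\blacksquare$
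\end{remark}

\section{Approximate utilitarian aggregation}\label{sec:results}

\subsection{Approximate aggregation with arbitrary attitudes toward risk}

Our first theorem needs no hypothesis beyond the setting and the two axioms.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $\epsilon\geq0$, and let $(X,u_0,\U)$ be a setting with independent prospects that satisfies $\epsilon$-Semistrong Pareto and $\epsilon$-Dominance. Then there is $a\in\A$ such that
\[
\abs{u_0(x)-a\cdot u(x)}\leq C\sqrt\epsilon\quad\text{for all }x\in X.
\]
\end{theorem}

The conclusion covers every alternative in $X$, although dominance is imposed only on lotteries. No strict Pareto condition is needed, and the bound does not depend on the modulus of continuity of $v$.

The difficulty is that each use of an axiom costs $\epsilon$. An argument that treats individuals or outcomes one at a time accumulates an unbounded error. Our proof rests on the fact that many comparisons can be made at the cost of one. By Pareto, the DM is nearly indifferent to the correlation between individuals. By dominance, outcomes can be improved in all states at once. Together these operations define a class of \emph{moves} between lotteries that is closed under mixing, even though no preference is assumed to respect mixtures.

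The proof has two stages. First, no move can lower everybody's chance of the best outcome by much more than $\epsilon$, since it could be repeated until the DM preferred a bad lottery to a good one. A separation argument in the manner of \citet{scott1964} then yields an additive index $L$ that orders allocations as the DM does, up to $88\epsilon$. Second, we transport the index from one state to another in steps of size $h$, until every state carries the best or the worst allocation. Rounding costs about $h$, and the moves cost about $\epsilon/h$. The choice $h=\sqrt\epsilon$ gives the theorem.

\subsection{The case far from dictatorship}

A dictatorship satisfies both axioms whatever the dictator's attitude toward risk. Expected utility can therefore be derived only at some distance from dictatorship. The next theorem says how the error depends on that distance.

\begin{theorem}\label{thm:linear}
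There is a universal constant $C$ such that, under the hypotheses of Theorem \ref{thm:main}, the following statements hold.
\begin{itemize}
\item[(i)] $\dU\cdot\dD\leq C\epsilon$.
\item[(ii)] If $\dD>0$ and $\dD\geq C\sqrt\epsilon$, then there is $a\in\A$ such that, for all $x\in X$ and $P\in\Lot$,
\begin{align}\label{eq:linear}
\abs{u_0(x)-a\cdot u(x)}\leq\frac{C\epsilon}{\dD}\qquad\text{and}\qquad
\abs{u_0(P)-\E_P[a\cdot z]}\leq\frac{C\epsilon}{\dD}.
\end{align}
When $I$ is finite, the same weights satisfy
\begin{align}\label{eq:individuals}
\sum_{i\in I}a_i\sup_{P\in\Lot}\abs{u_i(P)-\E_P[z_i]}\leq\frac{C\epsilon}{\dD}.
\end{align}
\end{itemize}
\end{theorem}

The two inequalities in (\ref{eq:linear}) say that the DM is nearly utilitarian both ex ante and ex post. Inequality (\ref{eq:individuals}) says that the DM can give substantial weight only to individuals who are close to expected utility. At $\epsilon=0$ we recover an exact statement of the kind proved by \citet{mongin2015} and \citet{zuber2016}.

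Suppose, for instance, that $I$ is finite with at least two members and that $v$ is symmetric. Then $v(\one_{\{i\}})$ is the same for all $i$, which forces $\dD\geq\frac12$. By Theorem \ref{thm:linear} and Proposition \ref{prop:necessity}, the least $\epsilon$ for which both axioms hold is then comparable, up to universal factors, to the least error with which the two formulas in (\ref{eq:linear}) can hold together. In particular, an impartial DM who values the equal allocation $\frac12\one$ above the average of $v(\one_S)$ and $v(\one_{I\setminus S})$ by a margin $\eta$ must violate one of the axioms by a fixed fraction of $\eta$. This is so however large the population is, and whatever its members think about risk.

To pass from $\sqrt\epsilon$ to $\epsilon$, the proof removes the rounding error. A risk with mean zero is the difference of two identically distributed risks \citep{kwapien1984,whitmeyer2026}. One group can therefore absorb a small risk of another group without changing its own marginals. If a group ever accepted a lottery with too low an expected index, this would produce a cycle that can be repeated until it contradicts the estimate already proved.

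The following theorem shows that both rates are optimal, already with two individuals and exact dominance.

\begin{theorem}\label{thm:sharp}
Let $0<k\leq\frac14$ and $0<\epsilon\leq2k^2$. There is a setting with independent prospects and two individuals that satisfies $\epsilon$-Semistrong Pareto and $0$-Dominance, and in which
\[
k\leq\dD\leq3k\qquad\text{and}\qquad\dU\geq\frac{\epsilon}{16k}.
\]
In particular, $\dU\cdot\dD\geq\epsilon/16$, and $\dU\geq\sqrt\epsilon/12$ when $\epsilon=2k^2$.
\end{theorem}

In the example, the second individual maximizes expected utility and has weight $k$. The first individual and the DM have rank-dependent utility, with a probability weighting function that is distorted on an interval of length $2r$, where $r=\epsilon/(2k)$. The Pareto axiom sees the distortion only through its interaction with the second individual, which is of order $rk$. The departure from utilitarianism is of order $r$. The linear rate of \citet{nascimento2025} is thus a feature of expected utility that does not survive in general.

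\subsection{The case with expected utility individuals}

If the individuals maximize expected utility and only the DM may depart from it, the linear rate returns, even near dictatorship. Independent prospects and continuity are then unnecessary. The next theorem is a stable version of the variant of Harsanyi's theorem in \citet{fleurbaey2009}. In its statement, the axioms and $\dU$ are defined as before, with outcomes in place of allocations.

\begin{theorem}\label{thm:vnm}
Let $X$ be the set of lotteries with finite support on an arbitrary set $O$. Let $u_0\colon X\to[0,1]$ be any function, and let $u_i\colon X\to[0,1]$ be affine for each $i\in I$. Suppose that there are $\overline o,\underline o\in O$ with $u_j(q\delta_{\overline o}+(1-q)\delta_{\underline o})=q$ for all $q\in[0,1]$ and $j\in I\cup\{0\}$, and that for each $x\in X$ there is $o\in O$ with $u(\delta_o)=u(x)$. If $\epsilon$-Semistrong Pareto and $\epsilon$-Dominance hold, then $\dU\leq46\epsilon$.
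\end{theorem}

\section{Concluding remarks}\label{sec:conclusion}

The results give the order of the error in utilitarian aggregation under three sets of premises. When everyone maximizes expected utility, it is $\epsilon$, by \citet{nascimento2025}. When only the individuals do, it is still $\epsilon$. When nobody is assumed to, it is $\sqrt\epsilon$, and it returns to $\epsilon$ away from dictatorship. None of these bounds depends on the size of the population. Our theorems also apply to infinite populations, which the concluding section of \citet{nascimento2025} leaves open, and which \citet{zhou1997} treats in the exact case.

Our theorems do not contain those of \citet{nascimento2025}, which hold on every convex domain and have the exact constant $\frac12$. Remark \ref{rem:needed} shows that some restriction on the domain is unavoidable once expected utility is dropped. Our constants are also large. The proofs give $10^4$ in Theorem \ref{thm:main} and $10^6$ in part (ii) of Theorem \ref{thm:linear}, and we have made no attempt to reduce them.

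Two questions remain. We use objective lotteries both to measure utility and to mix moves, whereas the exact theorem of \citet{mongin2015} needs no probabilities. We do not know its stable form in that generality. Nor do we know whether the continuity of $v$ can be dropped from Theorems \ref{thm:main} and \ref{thm:linear}.

\appendix
\section{Proofs}\label{sec:proofs}

It suffices to prove Theorems \ref{thm:main}, \ref{thm:linear} and \ref{thm:vnm} for $\epsilon>0$. Indeed, exact axioms hold for every $\epsilon>0$, and we can take a weak$^*$ cluster point of the resulting weights. We write $t_+=\max\{t,0\}$.

We use one form of the Hahn--Banach theorem, the extension theorem of M.~Riesz \citep[Chapter 1]{schmudgen2017}. Let $\mathcal C$ be a convex cone in a real vector space $\mathcal M$, and let $e\in\mathcal M$. If $-e\notin\mathcal C$ and $\mathcal M=\R e+\mathcal C$, then there is a linear functional $\Lambda$ on $\mathcal M$ with $\Lambda(e)=1$ and $\Lambda\geq0$ on $\mathcal C$.

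\subsection{Proof of Proposition \ref{prop:necessity}}

If $u(x)\geq u(y)$, then $u_0(x)\geq a\cdot u(x)-\eta\geq a\cdot u(y)-\eta\geq u_0(y)-2\eta$. Under the second hypothesis, $\abs{v(z)-a\cdot z}\leq\eta$ for all $z$. Hence $\abs{u_0(P)-\E_P[v]}\leq2\eta$ for all $P\in\Lot$, which gives $4\eta$-Dominance.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

We prove the theorem with $C=10^4$, so we may assume that $0<\sqrt\epsilon\leq1/2000$. Put $\sigma=88\epsilon$. Since $x$ and $\delta_{u(x)}$ give the same utility to every individual, the Pareto axiom implies
\begin{align}\label{eq:certainty}
\abs{u_0(x)-v(u(x))}\leq\epsilon\ \text{ for }x\in X,\qquad\text{and so}\qquad\abs{v(q\one)-q}\leq\epsilon\ \text{ for }q\in[0,1].
\end{align}

For allocations, write $z\below z'$ if either $v(z)\leq v(z')$ or $z\leq z'$ coordinatewise. For lotteries, write $P\to Q$, and call this a \emph{move}, if there are jointly distributed random allocations $\xi$ and $\zeta$ such that $\xi$ has the same marginals as $P$, $\zeta$ has the same marginals as $Q$, and $\xi\below\zeta$ in every state. Moves depend only on marginals, $P\to P$ always holds, and a mixture of moves is a move. Hence chains of at most $n$ moves can also be mixed, and the result is a chain of at most $n$ moves.

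\begin{lemma}\label{lem:move}
If $P\to Q$, then $u_0(P)\leq u_0(Q)+3\epsilon$.
\end{lemma}

\begin{proof}
Let $\xi'=\zeta$ in the states where $v(\xi)\leq v(\zeta)$, and $\xi'=\xi$ elsewhere. Then $v(\xi)\leq v(\xi')$ and $\xi'\leq\zeta$ in every state. Pass from $P$ to the law of $\xi$ by Pareto, to the law of $\xi'$ by dominance, and to $Q$ by Pareto.
\end{proof}

\begin{lemma}\label{lem:index}
There is a nondecreasing function $L\colon Z\to[0,1]$ with $L(\zero)=0$ and $L(\one)=1$ such that
\begin{align}
L(z)&=L(z\one_S)+L(z\one_{I\setminus S})&&\text{for all }z\in Z\text{ and }S\subseteq I,\label{eq:additive}\\
L(z)&\leq L(z')+\sigma&&\text{whenever }z\below z'.\label{eq:order}
\end{align}
\end{lemma}

\begin{proof}
Let $m(P)=(P_i)_{i\in I}$, viewed as a family of signed measures on $[0,1]$. Put $g_z=m(\delta_z)-m(\delta_{\zero})$ and $e=g_{\one}$. Let $\mathcal M$ be the linear span of the $g_z$, and let $\mathcal K$ be the convex hull of $\{g_{z'}-g_z:z\below z'\}$.

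We claim that if $-de\in\mathcal K$ with $d>0$, then $d\leq44\epsilon$. The hypothesis gives lotteries $P\to Q$ with $m(Q)=m(P)-de$. In particular $d\leq1$. For $s\in[0,1]$, let
\[
P^s=\tfrac14P+\tfrac34B(s).
\]
If $s\geq d/3$, then $\frac14Q+\frac34B(s)$ has the marginals of $P^{s-d/3}$, so $P^s\to P^{s-d/3}$. Starting from $s=1$, after $\lfloor3/d\rfloor$ moves we reach some $s<\frac13$. The marginals of $P^1$ dominate those of $B(\frac34)$, and the marginals of $P^s$ are dominated by those of $B(\frac12)$. By Pareto and Lemma \ref{lem:move},
\[
\tfrac34-\epsilon\leq u_0(P^1)\leq u_0(P^s)+\frac{9\epsilon}d\leq\tfrac12+\epsilon+\frac{9\epsilon}d.
\]
Thus $\frac14\leq11\epsilon/d$, which proves the claim.

Let $\mathcal C$ be the convex cone generated by $\mathcal K+44\epsilon e$. By the claim, $-e\notin\mathcal C$. Since $g_z$ and $e-g_z$ belong to $\mathcal K$, the convex cone $\R e+\mathcal C$ contains every $\pm g_z$, and so equals $\mathcal M$. Let $\Lambda$ be given by the extension theorem, and put $L_0(z)=\Lambda(g_z)$. Then $L_0(\zero)=0$, $L_0(\one)=1$, and $L_0$ satisfies (\ref{eq:order}) with $44\epsilon$ in place of $\sigma$. It satisfies (\ref{eq:additive}) because $g_z=g_{z\one_S}+g_{z\one_{I\setminus S}}$.

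Finally, let $L_1(z)=\sup_{z'\leq z}L_0(z')$. This function is nondecreasing, vanishes at $\zero$ and satisfies (\ref{eq:additive}). Also $L_0\leq L_1\leq L_0+44\epsilon$. Since $L_1(\one)\geq1$, the function $L=L_1/L_1(\one)$ has all the required properties.
\end{proof}

Fix $L$ from now on. We often use (\ref{eq:order}) in its contrapositive form:
\begin{align}\label{eq:contra}
L(z')>L(z)+\sigma\quad\text{implies}\quad v(z')>v(z),\text{ and hence }z\below z'.
\end{align}
By (\ref{eq:additive}), the formula $a(S)=L(\one_S)$ defines weights $a\in\A$. Let
\[
\kappa=\sup_{S\subseteq I}\min\{a(S),a(I\setminus S)\}.
\]
Replacing each allocation $z$ by $\one-z$, and each utility $u_j$ by $1-u_j$, preserves Definition \ref{def:setting} and both axioms. In the reflected setting the function $1-L(\one-z)$ has the properties in Lemma \ref{lem:index}, with the same weights $a$. We use this \emph{reflection} to obtain lower bounds from upper bounds.

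The next lemma handles small $\kappa$. It uses a standard sequence, as in conjoint measurement \citep{krantz1971}.

\begin{lemma}\label{lem:dictator}
We have $\dD\leq3\kappa+7\sqrt\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $\kappa<\frac13$. Every group has weight at most $\kappa$ or at least $1-\kappa$. The intersection of two groups of the second kind has weight at least $1-2\kappa>\kappa$, so it is also of the second kind. These groups therefore form an ultrafilter. Let $b$ be the corresponding dictatorial weights.

Fix $x\in X$ and $q$ with $b\cdot u(x)<q\leq1$. We show that $u_0(x)\leq q+2\kappa+7\sqrt\epsilon$. Letting $q$ decrease to $b\cdot u(x)$ and using reflection then proves the lemma; if $b\cdot u(x)=1$, the upper bound is trivial.

Let $T=\{i:u_i(x)\leq q\}$ and $S=I\setminus T$. Then $b(T)=1$, so $a(S)\leq\kappa$. Put $\theta=a(S)+\sigma+\sqrt\epsilon\leq\kappa+2\sqrt\epsilon$. We may assume that $\theta\leq1$, and we define the integer $K\geq0$ by $K+1=\lfloor1/\theta\rfloor$.

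There are $c_0=0,c_1,\dots,c_K\in[0,1]$ with
\[
L(c_k\one_T)\leq k(a(S)+\sigma)\quad(k\leq K)\qquad\text{and}\qquad v(c_{k+1}\one_T)=v(c_k\one_T+\one_S)\quad(k<K).
\]
Indeed, suppose that $c_k$ has been chosen and $k<K$. Then
\[
L(c_k\one_T+\one_S)+\sigma\leq K(a(S)+\sigma)<1-a(S)=L(\one_T).
\]
By (\ref{eq:contra}), $v(\zero)=0\leq v(c_k\one_T+\one_S)<v(\one_T)$. Continuity gives $c_{k+1}$, and (\ref{eq:order}) gives the bound on $L(c_{k+1}\one_T)$.

With $\lambda=(1-q)/(K+1)\leq2\theta$, define
\[
P^k=q\delta_{\one}+\lambda\delta_{c_k\one_T+\one_S}+(K-k)\lambda\delta_{\one_S}+k\lambda\delta_{\zero},\qquad k=0,\dots,K.
\]
For $k<K$, replacing the allocation in the second term by $c_{k+1}\one_T$ gives a lottery with the marginals of $P^{k+1}$. Thus $P^k\to P^{k+1}$. Every individual weakly prefers $P^0$ to $x$, and $B(q+\lambda)$ to $P^K$. Therefore
\[
u_0(x)\leq q+\lambda+(3K+2)\epsilon\leq q+2\theta+\frac{3\epsilon}\theta\leq q+2\kappa+7\sqrt\epsilon.\qedhere
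\]
\end{proof}

For the remaining lemmas, fix a partition of $I$ into groups $S$ and $T$, and put $\tau=\min\{a(S),a(T)\}$. Every statement about $S$ and $T$ also holds with their roles exchanged.

\begin{lemma}\label{lem:gaps}
If $\tau>\sigma$, there is a nondecreasing map $y_S$ from $[0,a(S)]$ to $\{c\one_S:0\leq c\leq1\}$ such that $y_S(0)=\zero$, $y_S(a(S))=\one_S$, and $\abs{L(y_S(r))-r}\leq\sigma$ for all $r$.
\end{lemma}

\begin{proof}
Let $f(c)=L(c\one_S)$, with the conventions $f(0-)=f(0)$ and $f(1+)=f(1)$. We show that $f(c+)-f(c-)\leq\sigma$ for each $c$. The function $t\mapsto v(c\one_S+t\one_T)$ is continuous. It is not constant, by (\ref{eq:contra}) and $a(T)>\sigma$, so it takes infinitely many values. As $L$ is bounded, for any $\eta>0$ there are $t,t'$ with
\[
v(c\one_S+t\one_T)<v(c\one_S+t'\one_T)\qquad\text{and}\qquad\abs{L(t\one_T)-L(t'\one_T)}<\eta.
\]
By continuity, $v(c^+\one_S+t\one_T)<v(c^-\one_S+t'\one_T)$ for all $c^-\leq c\leq c^+$ close enough to $c$. Then (\ref{eq:order}) gives $f(c^+)-f(c^-)\leq\sigma+\eta$, as required.

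For $r<a(S)$, let $c=\inf\{c':f(c')\geq r\}$ and $y_S(r)=c\one_S$. Both $r$ and $f(c)$ lie in $[f(c-),f(c+)]$, so they differ by at most $\sigma$. Set $y_S(a(S))=\one_S$.
\end{proof}

Write $\langle r,s\rangle=y_S(r)+y_T(s)$ and $\beta=6\sigma$. Since $L(\langle r,s\rangle)$ is within $2\sigma$ of $r+s$, we have
\begin{align}\label{eq:trade}
\langle r,s\rangle\below\langle r',s'\rangle\quad\text{if }r+s+\beta\leq r'+s',\text{ or if }r\leq r'\text{ and }s\leq s'.
\end{align}

\begin{lemma}\label{lem:coarse}
If $\tau\geq10^3\sqrt\epsilon$, then $\abs{u_0(P)-\E_P[L]}\leq4300\sqrt\epsilon$ for all $P\in\Lot$.
\end{lemma}

\begin{proof}
Put $h=\sqrt\epsilon$ and $\gamma=8h+4\beta/h=2120h$. Note that $2\beta\leq h\leq\tau$.

\emph{Step 1.} Let $0<p<1$ and $s\in[0,a(T)]$, and let $r\geq0$ satisfy either $r=0$ or $r+\gamma\leq p\,a(S)$. We show that at most $6/h$ moves lead from $\delta_{\langle r,s\rangle}$ to
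\begin{align}\label{eq:spread}
p\,\delta_{\langle a(S),s\rangle}+(1-p)\,\delta_{\langle0,s\rangle}.
\end{align}
If $r=0$, one move suffices. Otherwise put $s'=(s-h)_+$ and $r_0=r+h+\beta$. Then $s'+h\leq a(T)$ and $r_0\leq r+2h\leq a(S)$. The first move replaces $\langle r,s\rangle$ by $\langle r_0,s'\rangle$.

Take as the state space two disjoint circles, of lengths $1-p$ and $p$, with Lebesgue measure. Call their points \emph{givers} and \emph{takers}, and let $\mu=\min\{p,1-p\}$. We proceed in rounds. Between rounds, each state carries an allocation $\langle t,s'\rangle$, with $t$ depending on the state. In each round we select an arc of length $\mu$ on each circle, starting where the previous arc ended, and make two moves.
\begin{itemize}
\item[1.] On the selected givers, replace $\langle t,s'\rangle$ by $\langle(t-h+\beta)_+,s'+h\rangle$.
\item[2.] Exchange the outcomes of group $T$ between the two selected arcs, which leaves all marginals unchanged. Then, on the selected takers, replace $\langle t,s'+h\rangle$ by $\langle t+h+\beta,s'\rangle$.
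\end{itemize}
Both are moves by (\ref{eq:trade}), provided that $t$ never exceeds $a(S)$ on the takers. We check this next.

Let $k=\lceil r_0/(h-\beta)\rceil$, and perform $n=\lceil k(1-p)/\mu\rceil$ rounds. Every giver is selected at least $k$ times, and so ends with $t=0$. Every taker is selected at most $\lceil n\mu/p\rceil\leq k(1-p)/p+2$ times. Since $r_0\leq1$ and $\beta\leq h/2$,
\[
(h+\beta)k\leq A,\qquad\text{where }A=r_0+\frac{4\beta}h+2h.
\]
On the takers, therefore,
\[
t\leq r_0+\frac{1-p}pA+4h\leq\frac{A+4h}p\leq\frac{r+\gamma}p\leq a(S).
\]
This chain of inequalities also shows that $A\leq p$. Hence $n\leq k/p+1\leq A/(hp)+1\leq1/h+1$. One last move raises the allocations to those in (\ref{eq:spread}). The total is $2n+2\leq6/h$ moves.

\emph{Step 2.} For $z\in Z$, let $p(z)=\min\{1,L(z)+4\sigma+2\gamma\}$. We show that at most $13/h$ moves lead from $\delta_z$ to $B(p(z))$. This is clear if $p(z)=1$. Otherwise, with $p=p(z)$, put
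\[
r=(p\,a(S)-\gamma)_+\qquad\text{and}\qquad s=(p\,a(T)-\gamma)_+.
\]
Then $L(\langle r,s\rangle)\geq p-2\gamma-2\sigma=L(z)+2\sigma$, so $z\below\langle r,s\rangle$. Apply Step 1. Then apply it again, with $S$ and $T$ exchanged, to the two allocations in (\ref{eq:spread}) simultaneously. The resulting lottery has the marginals of $B(p)$.

\emph{Step 3.} Mixing these chains over the support of $P$, at most $13/h$ moves lead from $P$ to $B(\E_P[p(z)])$. By Lemma \ref{lem:move},
\[
u_0(P)\leq\E_P[L]+4\sigma+2\gamma+\frac{39\epsilon}h\leq\E_P[L]+4300\sqrt\epsilon.
\]
The lower bound follows by reflection.
\end{proof}

We can now prove the theorem. If $\kappa<2000\sqrt\epsilon$, then $\dU\leq\dD\leq6007\sqrt\epsilon$ by Lemma \ref{lem:dictator}. Otherwise there is a partition with $\tau\geq10^3\sqrt\epsilon$, and Lemma \ref{lem:coarse} applies.

For $p\in Z$ with finitely many distinct coordinates, let $B(p)$ be the law of $\one_{\{i:\,p_i>\omega\}}$, where $\omega$ is uniform on $[0,1]$. By Definition \ref{def:setting} and the definition of $a$,
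\begin{align}\label{eq:binary}
u(B(p))=p\qquad\text{and}\qquad\E_{B(p)}[L]=\int_0^1a(\{i:p_i>\omega\})\,d\omega=a\cdot p.
\end{align}
Given $x\in X$, choose such a $p\geq u(x)$ arbitrarily close to $u(x)$ in the supremum norm. Then $u_0(x)\leq u_0(B(p))+\epsilon\leq a\cdot p+4301\sqrt\epsilon$. Approximating $u(x)$ from below gives the reverse bound. Hence $\abs{u_0(x)-a\cdot u(x)}\leq4301\sqrt\epsilon$ for all $x$.

\subsection{Proof of Theorem \ref{thm:linear}}

We prove part (ii) with the constant $10^6$. Part (i) then follows from part (ii) when $\dD\geq10^6\sqrt\epsilon$, and from Theorem \ref{thm:main} otherwise.

Assume that $\dD\geq10^6\sqrt\epsilon$. Then $\sqrt\epsilon\leq10^{-6}$, and we keep the notation of Section \ref{sec:proof-main}. Lemma \ref{lem:dictator} gives $\kappa\geq\dD/4$. We can thus fix a partition $(S,T)$ with
\begin{align}\label{eq:tau}
\tau\geq\dD/8\geq10^5\sqrt\epsilon.
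\end{align}

The first lemma is an elementary discrete case of the coboundary theorem of \citet{kwapien1984}; see also \citet{whitmeyer2026}. We include a proof.

\begin{lemma}\label{lem:coboundary}
Let $D$ be a random variable with finitely many values, $\E D=0$ and $\abs D\leq b$. On an extension of the probability space there are identically distributed random variables $Y$ and $Y'$, with finitely many values, such that $\abs Y\leq b+\sigma$ and $Y'\leq Y+D+\sigma$.
\end{lemma}

\begin{proof}
The law of $D$ is a finite mixture of the point mass at zero and of two-point laws with mean zero. Extend the space so that the component of the mixture is observed. On the point mass let $\hat Y=0$. On a component with values $\alpha>0$ and $-\alpha'<0$, let $\hat Y$ be uniform on $[-\alpha',0)$ when $D=\alpha$, and uniform on $[0,\alpha)$ when $D=-\alpha'$. These events have conditional probabilities $\alpha'/(\alpha+\alpha')$ and $\alpha/(\alpha+\alpha')$. So on this component both $\hat Y$ and $\hat Y+D$ are uniform on $[-\alpha',\alpha)$. Take $Y=\sigma\lfloor\hat Y/\sigma\rfloor$ and $Y'=\sigma\lfloor(\hat Y+D)/\sigma\rfloor$.
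\end{proof}

\begin{lemma}\label{lem:cycle}
If $P,Q\in\Lot$ and $u_i(Q)\leq u_i(P)$ for all $i\in S$, then
\[
\E_Q[L(z\one_S)]\leq\E_P[L(z\one_S)]+10^4\epsilon/\tau.
\]
\end{lemma}

\begin{proof}
Let $\xi$ and $\xi'$ be independent, with the laws of $z\one_S$ under $P$ and under $Q$. Put $R=L(\xi)$, $R'=L(\xi')$, $d=\E R'-\E R$ and $n=\lceil12/\tau\rceil\leq13/\tau$. Suppose, for a contradiction, that $d>10^4\epsilon/\tau$. With $g=10\epsilon$, we then have $d/n\geq7\sigma+g$.

Let $R_k=R+\frac kn(R'-R)$ for $k=0,\dots,n$. Put $\xi_0=\xi$, $\xi_n=\xi'$, and $\xi_k=y_S(R_k)$ for $0<k<n$. Thus $\abs{L(\xi_k)-R_k}\leq\sigma$ for all $k$. Apply Lemma \ref{lem:coboundary} to $D=(R'-R-d)/n$, which satisfies $\abs D\leq2/n$. Since $\sigma\leq1/n$ by (\ref{eq:tau}), we have $\abs Y,\abs{Y'}\leq3/n$. The interval $J=[3/n,\,a(T)-3/n]$ has length at least $\tau/2$. For $s\in J$, let
\[
P^k(s)\text{ be the law of }\xi_k+y_T(s+Y).
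\]

If $k<n$ and $s,s+g\in J$, then $P^k(s+g)\to P^{k+1}(s)$. To see this, note that $\xi_k+y_T(s+g+Y')$ has the marginals of $P^k(s+g)$, because $Y'$ has the law of $Y$. In every state,
\begin{align*}
L\big(\xi_k+y_T(s+g+Y')\big)&\leq R_k+s+g+Y+D+3\sigma\\
&=R_{k+1}+s+Y+g-d/n+3\sigma\\
&\leq R_{k+1}+s+Y-4\sigma\\
&\leq L\big(\xi_{k+1}+y_T(s+Y)\big)-2\sigma,
\end{align*}
so (\ref{eq:contra}) gives the move.

Let $G=ng$, which is at most $\tau/4$ by (\ref{eq:tau}). If $s,s+G\in J$, then $n$ moves lead from $P^0(s+G)$ to $P^n(s)$. Every individual weakly prefers $P^0(s)$ to $P^n(s)$: the members of $S$ by hypothesis, and the members of $T$ because their marginals are the same. Hence the function $\varphi(s)=u_0(P^0(s))$ satisfies
\[
\varphi(s+G)\leq\varphi(s)+(3n+1)\epsilon\leq\varphi(s)+\tfrac25G.
\]
Apply this $j=\lfloor\tau/(2G)\rfloor$ times, starting from $s=3/n$. The number $H=jG$ lies in $[\tau/4,\tau/2]$, and $\varphi(s+H)-\varphi(s)\leq\frac25H$. On the other hand, Lemmas \ref{lem:gaps} and \ref{lem:coarse} give
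\[
\varphi(s+H)-\varphi(s)\geq H-2\sigma-8600\sqrt\epsilon.
\]
It follows that $\frac3{20}\tau\leq\frac35H\leq8601\sqrt\epsilon$, which contradicts (\ref{eq:tau}).
\end{proof}

Put $\rho=2\cdot10^4\epsilon/\tau$. Given $P\in\Lot$, compare it with lotteries $B(p)$, where $p$ approximates $u(P)$ from above or from below. Apply Lemma \ref{lem:cycle} to both $S$ and $T$, and add the results. By (\ref{eq:additive}) and (\ref{eq:binary}),
\begin{align}\label{eq:L-linear}
\abs{\E_P[L]-a\cdot u(P)}\leq\rho\ \text{ for }P\in\Lot,\qquad\text{and so}\qquad\abs{L(z)-a\cdot z}\leq\rho\ \text{ for }z\in Z.
\end{align}

Fix $z$, and let $q=a\cdot z+2\rho+2\sigma$. If $q\leq1$, then $L(q\one)\geq q-\rho\geq L(z)+2\sigma$, so $v(z)<v(q\one)\leq q+\epsilon$ by (\ref{eq:contra}) and (\ref{eq:certainty}). If $q>1$, then $v(z)\leq q$ trivially. Together with reflection, this gives $\abs{v(z)-a\cdot z}\leq2\rho+2\sigma+\epsilon$. By (\ref{eq:certainty}) again,
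\[
\abs{u_0(x)-a\cdot u(x)}\leq2\rho+2\sigma+2\epsilon\leq3\rho\quad\text{for all }x\in X.
\]
The two inequalities in (\ref{eq:L-linear}) also give
\begin{align}\label{eq:average}
\abs{a\cdot u(P)-\E_P[a\cdot z]}\leq2\rho\quad\text{for all }P\in\Lot.
\end{align}
Since $5\rho\leq10^6\epsilon/\dD$ by (\ref{eq:tau}), both parts of (\ref{eq:linear}) follow.

Now let $I$ be finite. The difference $u_i(P)-\E_P[z_i]$ depends only on $P_i$, and it vanishes when $P_i$ is degenerate. The marginals of $P$ can be chosen independently. Choosing them to make all these differences as large as possible, and then as small as possible, we obtain from (\ref{eq:average}) that the left-hand side of (\ref{eq:individuals}) is at most $4\rho$.

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $r=\epsilon/(2k)$, so that $0<r\leq k\leq\frac14$. For a random variable $Y$ with values in $[0,1]$ and quantile function $F_Y^{-1}$, define
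\[
\Theta(Y)=\E Y+\frac12\int_{1/2}^{1/2+r}F_Y^{-1}(t)\,dt-\frac12\int_{1/2-r}^{1/2}F_Y^{-1}(t)\,dt.
\]
This is the integral of $F_Y^{-1}$ against a positive probability density. So $\Theta$ respects stochastic dominance, is positively homogeneous and fixes constants. If $Y$ equals $1$ with probability $q$ and $0$ otherwise, then $\Theta(Y)$ equals
\[
\pi(q)=q+\tfrac12\big(r-\abs{q-\tfrac12}\big)_+.
\]
The function $\pi$ is an increasing bijection of $[0,1]$, and $\pi^{-1}$ is Lipschitz with constant $2$.

Let $I=\{1,2\}$ and $X=\Lot$. When $(z_1,z_2)$ has law $P$, put
\[
u_1(P)=\pi^{-1}\big(\Theta(\pi(z_1))\big),\qquad u_2(P)=\E z_2,\qquad u_0(P)=\pi^{-1}\big(\Theta((1-k)\pi(z_1)+kz_2)\big).
\]
Then $v(z)=\pi^{-1}((1-k)\pi(z_1)+kz_2)$. The conditions of Definition \ref{def:setting} and $0$-Dominance are immediate.

Adding $kz_2$ to a random variable raises each of its quantiles by an amount between $0$ and $k$. It therefore changes $\Theta-\E$ by at most $rk/2$ in absolute value. Hence
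\begin{align}\label{eq:example}
\abs{\pi(u_0(P))-(1-k)\pi(u_1(P))-ku_2(P)}\leq rk/2.
\end{align}
If $u(P)\geq u(Q)$, it follows that $\pi(u_0(P))\geq\pi(u_0(Q))-rk$, and so $u_0(P)\geq u_0(Q)-2rk$. This is $\epsilon$-Semistrong Pareto. Inequality (\ref{eq:example}) also gives $\abs{u_0-u_1}\leq2k+rk\leq3k$, so $\dD\leq3k$. Since $v(0,1)=k$, we have $\dD\geq\min\{k,1-k\}=k$.

Choose $c\in[0,1]$ with $(1-k)\pi(c)=\frac12+\frac r2=\pi(\frac12)$. Then $v(c,0)=\frac12$. Because $\pi$ is the identity on $[\frac12+r,1]$, we have $v(c,1)=\frac12+\frac r2+k$. Therefore
\[
v(c,1)-v(c,0)-v(0,1)+v(0,0)=r/2.
\]
The same combination vanishes for every function $z\mapsto a\cdot z$. So any such function differs from $v$ by at least $r/8$ at one of these four allocations, and $\dU\geq r/8=\epsilon/(16k)$. When $\epsilon=2k^2$, this equals $\sqrt\epsilon/(8\sqrt2)\geq\sqrt\epsilon/12$.

\subsection{Proof of Theorem \ref{thm:vnm}}

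Write $u(o)=u(\delta_o)$, $v(o)=u_0(\delta_o)$ and $B(q)=q\delta_{\overline o}+(1-q)\delta_{\underline o}$. Let $\mathcal M$ be the space of bounded real functions on $I$, with positive cone $\mathcal M_+$. Let $\mathcal K$ be the sum of $\mathcal M_+$ and the convex hull of $\{u(o')-u(o):v(o)\leq v(o')\}$.

Suppose that $-d\one\in\mathcal K$ with $d>0$. Then there are lotteries $P$ and $Q$ such that $Q$ dominates $P$ with respect to $v$, and $u(Q)\leq u(P)-d\one$. In particular $d\leq1$. Let $P^s=\frac14P+\frac34B(s)$. For $s\geq d/3$, dominance and then Pareto give
\[
u_0(P^s)\leq u_0\big(\tfrac14Q+\tfrac34B(s)\big)+\epsilon\leq u_0(P^{s-d/3})+2\epsilon.
\]
Also $u(P^1)\geq\frac34\one$, and $u(P^s)\leq\frac12\one$ for $s\leq\frac13$. Iterating as in the proof of Lemma \ref{lem:index}, we get $d\leq44\epsilon$.

The convex cone generated by $\mathcal K+44\epsilon\one$ thus satisfies the hypotheses of the extension theorem with $e=\one$. The resulting functional $\Lambda$ is at least $-44\epsilon$ on $\mathcal K$. As $\mathcal K$ contains the cone $\mathcal M_+$, the functional is nonnegative on $\mathcal M_+$, so it is integration against some $a\in\A$. Consequently,
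\begin{align}\label{eq:vnm-order}
v(o)\leq v(o')\quad\text{implies}\quad a\cdot u(o)\leq a\cdot u(o')+44\epsilon.
\end{align}

Given $x\in X$, choose $o$ with $u(o)=u(x)$. For $q\in[0,1]$, choose $o_q$ with $u(o_q)=u(B(q))=q\one$. By Pareto, $\abs{u_0(x)-v(o)}\leq\epsilon$ and $\abs{v(o_q)-q}\leq\epsilon$. If $q>a\cdot u(x)+44\epsilon$, then (\ref{eq:vnm-order}) gives $v(o)<v(o_q)$, and so $u_0(x)\leq q+2\epsilon$. Hence $u_0(x)\leq a\cdot u(x)+46\epsilon$, the bound being trivial when no such $q$ exists. The same argument with $q<a\cdot u(x)-44\epsilon$ gives the lower bound.

\end{document}
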